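\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Convergence of the modified K\"ahler-Ricci flow]{Convergence of the modified K\"ahler-Ricci flow on complete manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

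\begin{abstract}
We prove that on any complete non-compact K\"ahler manifold of bounded geometry and positive injectivity radius, the flow $g'=-\Ric+\Omega$ converges to a complete metric with Ricci form $\Omega$ if $\Ric_0-\Omega$ has a square integrable potential with bounded derivatives. One may add to the potential any function, again with bounded derivatives, whose absolute value has a Green potential vanishing at infinity. This contains the convergence theorem of Chau and Tam, and requires no Sobolev inequality, volume growth bound or restriction on the dimension. We obtain corresponding existence and uniqueness theorems for the elliptic Monge-Amp\`ere equation, and show by example that the exponent $2$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $\omega_0$ be the K\"ahler form of a complete K\"ahler metric $g_0$ on a connected non-compact manifold $M$ of complex dimension $n$. Given a smooth function $f$, put $\Omega=\Ric(\omega_0)-\dd f$. This article concerns the behavior as $t\to\infty$ of
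\begin{equation}\label{PMA}
\frac{\p v}{\p t}=\log\frac{(\omega_0+\dd v)^n}{\omega_0^n}-f,\qquad v(\cdot,0)=0.
\end{equation}
The forms $\omega(t)=\omega_0+\dd v$ satisfy the modified K\"ahler-Ricci flow
\begin{equation}\label{MKRF}
\frac{\p\omega}{\p t}=-\Ric(\omega)+\Omega,
\end{equation}
and one expects a limit with
\begin{equation}\label{EMA}
\omega_\infty^n=e^f\omega_0^n,\qquad\text{hence}\qquad \Ric(\omega_\infty)=\Omega .
\end{equation}

On compact manifolds \eqref{EMA} was solved by Yau \cite{Y2}, and the convergence of the flow is due to Cao \cite{Ca}. In the non-compact case, Chau and Tam \cite[Theorem 4.2]{CT2}, extending \cite{CT1}, proved convergence on compact sets when $n\ge3$, the tensors $\Rm,\nabla\Rm,f,\nabla f,\nabla^2f,\nabla^3f$ are bounded, and, with $d$ the distance from a fixed point $o$,
\begin{enumerate}
\item[(a)] $|f|\le C(1+d)^{-2-\e}$ for some $\e>0$;
\item[(b)] $\|\phi\|_{L^{2n/(n-1)}}\le C\|\nabla\phi\|_{L^2}$ for all $\phi\in C_c^\infty(M)$;
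\item[(c)] $\operatorname{Vol}B(o,r)\le Cr^{2n}$ for all $r$.
\end{enumerate}

Our first goal is to dispense with assumptions on the large scale geometry of $M$. We keep the bounds on the curvature and on the derivatives of $f$, allow any $n\ge1$, and assume that the injectivity radius is positive, which is a consequence of (b). We prove:

\smallskip
{\it If $f\in L^2(M)$, then the flow \eqref{MKRF} converges, uniformly on $M$, to a complete K\"ahler metric satisfying \eqref{EMA}. The same holds if $f=f_1+f_2$, where both terms have bounded derivatives as above, $f_2\in L^2(M)$, and $\Delta h\le-|f_1|$ for some function $h$ tending to zero at infinity.}
\smallskip

\noindent The precise statement is Theorem \ref{main}. When $f_2=0$ we get convergence on compact sets with no assumption on the injectivity radius. Under (b), the theorem applies to every $f\in L^p$ with $1\le p<n$, so it contains the theorem of Chau and Tam (Corollary \ref{sobolev}). It also gives a form of the Calabi conjecture on these manifolds: in the reduced $L^2$ class of $\omega_0$, equation \eqref{EMA} has a solution of bounded geometry if and only if $f\in L^2$, and this solution is unique (Corollary \ref{calabi}).

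Our second goal is to show that the exponents are optimal. We prove in Theorem \ref{example}:

\smallskip
{\it In every dimension $n\ge2$, the conclusion can fail for an $f$ lying in $L^p$ for all $p>2$. It can also fail when {\rm (b)} and {\rm (c)} hold and $|f|\le C_\e(1+d)^{-2+\e}$ for all $\e>0$.}
\smallskip

For the elliptic equation, the closest general results are those of Tian and Yau \cite{TY1,TY2} and their sharpening by Hein \cite{He}. They require polynomial volume growth and faster than quadratic decay of $f$, and Hein's condition SOB$(\beta)$ also requires connected annuli and $\Ric\ge-Cd^{-2}$. Conditions (a)--(c) are still assumed in the recent Hermitian extension by Yin \cite[Theorem 1.4]{Yin}. Here the volume growth, the number of ends and the topology are arbitrary, the curvature need not decay, and there is no condition on $\int(e^f-1)\omega_0^n$. We do not reprove the existence results of \cite{TY1,He} on collapsed parabolic manifolds (but see Remark \ref{parabolic}), or those for slowly decaying data on special geometries \cite{CH,Li,Sz}.

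The proofs in \cite{CT1,CT2,TY1,TY2,He} rest on a uniform bound for the K\"ahler potential. No such bound holds for $f\in L^2$, even on $\C$. We instead solve \eqref{EMA} near infinity by the inverse function theorem and then remove the compactly supported error. This order of argument is familiar from \cite{CH,Li,Sz}, where the first step uses weighted spaces adapted to a model at infinity. We replace these by two spaces which need no model. Convergence of the flow then follows from a stability theorem with no smallness assumption, Theorem \ref{stability}. For stability under small $L^2\cap L^\infty$ perturbations on ALE manifolds, see \cite{DK}.

In \S2 we fix notation and review long time existence. In \S3 we solve \eqref{EMA} for small data, and \S4 contains the estimates needed for large data. The main results are proved in \S5, and the example is in the appendix.

\section{Long time existence}

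We write $\Delta_\omega=g^{i\bar j}\p_i\p_{\bar j}$ and $\langle\nabla a,\nabla b\rangle=\operatorname{Re}g^{i\bar j}a_ib_{\bar j}$. For a real $(1,1)$-form $\beta$, $\tr_\omega\beta$ is the sum of its eigenvalues and $|\beta|^2$ is the sum of their squares. The space of continuous functions tending to zero at infinity is $C_0$.

Throughout, $g_0$ has {\it bounded geometry of order $2+\alpha$}, $0<\alpha<1$, in the sense of \cite{CT2}. That is, every point is the image of the origin under a local biholomorphism from a fixed ball of $\C^n$, and in these quasi-coordinates $g_0$ is uniformly equivalent to the Euclidean metric and uniformly bounded in $C^{2+\alpha}$. We denote by $C^{k+\alpha}$ the functions or forms with uniformly bounded $C^{k+\alpha}$ norms in quasi-coordinates, and by $\|\cdot\|_{k+\alpha}$ the resulting norm. The function $f$ is always smooth and in $C^{2+\alpha}$. These assumptions follow from the bounds on $\Rm$, $\nabla\Rm$, $f,\dots,\nabla^3f$ in \S1, see \cite[\S4]{CT2}.

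We write $\inj>0$ if the injectivity radius of $g_0$ has a positive lower bound. In that case the quasi-coordinates can be taken injective, and the volume of $B(x,R)$ tends to infinity with $R$, uniformly in $x$.

There is a smooth exhaustion function $\rho\ge1$ with bounded gradient and Hessian \cite[Lemma 2.1]{CT2}. We put $\chi_R=\chi(\rho-R)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Using $\rho$ as a barrier, the maximum principle holds for bounded functions and the operators $\p_t-L$ and $\e-L$, $\e>0$, whenever $L$ is elliptic with bounded coefficients and no zeroth order term.

\begin{defn}
A smooth K\"ahler form $\omega$ is {\it admissible} if $\omega\in C^{2+\alpha}$ and $\omega\ge c\,\omega_0$ for some $c>0$. We call $c^{-1}$ and $\|\omega\|_{2+\alpha}$ the {\it bounds} of $\omega$. We write $\omega_u=\omega+\dd u$.
\end{defn}

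If $\omega$ and $\omega_u$ are K\"ahler, the concavity of $\log\det$ gives
\begin{equation}\label{lin}
\Delta_{\omega_u}u\le\log\frac{\omega_u^n}{\omega^n}=Lu\le\Delta_\omega u,
\qquad L=\int_0^1\Delta_{\omega_{su}}\,ds.
\end{equation}

We use two local facts. First, a closed real $(1,1)$-form on a ball has a potential on a smaller ball whose $L^2$ or $L^\infty$ norm is controlled by the same norm of the form. Second, applying the Evans-Krylov estimate of \cite{Wa} and Schauder theory to local potentials gives:

\smallskip
\noindent{\bf (R)} {\it Let $\omega$ be K\"ahler with $\Lambda^{-1}\omega_0\le\omega\le\Lambda\omega_0$, and let $0<\gamma\le\alpha$. A $C^\gamma$ bound for $\log(\omega^n/\omega_0^n)$ implies a $C^{\gamma'}$ bound for $\omega$, for some $\gamma'>0$. A $C^{2+\gamma}$ bound implies a $C^{2+\gamma}$ bound. Also, a closed positive definite $(1,1)$-form of class $C^\alpha$ with smooth volume form is smooth.}
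\smallskip

Put $\mu=e^f\omega_0^n$. By a {\it flow} we mean a smooth solution of
\begin{equation}\label{flow}
\p_t\omega(t)=\dd F,\qquad F=\log\frac{\omega(t)^n}{\mu},
\end{equation}
such that $\omega(0)$ is admissible and $\omega(t)$ is uniformly equivalent to $\omega_0$ on compact time intervals. This is \eqref{MKRF}, and if $\omega(0)=\omega_0$ then $v=\int_0^tF$ solves \eqref{PMA}. With $\Delta_t=\Delta_{\omega(t)}$ we have
\begin{equation}\label{heatF}
\p_tF=\Delta_tF,\qquad |F|\le\sup|F(0)|.
\end{equation}
We also use the equation of \cite{CY,TY1}, for admissible $\omega$:
\begin{equation}\label{eps}
\omega_u^n=e^{f+\e u}\omega^n,\qquad 0\le\e\le1.
\end{equation}
The results of this section are versions of standard ones. We include proofs in order to record the dependence of the constants.

\begin{lem}\label{reg}
If a flow satisfies $\Lambda^{-1}\omega_0\le\omega(t)\le\Lambda\omega_0$ on $[0,T)$, then the bounds of $\omega(t)$ and the parabolic $C^{2+\alpha,1+\alpha/2}$ norm of $F$ are controlled by $\Lambda$, $g_0$, $f$ and the bounds of $\omega(0)$, independently of $T$.
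\end{lem}

\begin{proof}
By \eqref{heatF} and the Krylov-Safonov estimate, $F$ is uniformly H\"older continuous. By (R), $\|\omega(t)\|_{\gamma'}\le C$. For $|t-s|\le1$ the function $u=\int_s^tF$ satisfies $|u|\le C|t-s|$ and $\dd u=\omega(t)-\omega(s)$. Thus $\|u\|_{2+\gamma'}\le C$, and by interpolation $\omega(t)$ is H\"older continuous in time as well.

Parabolic Schauder estimates now bound $F(t)$ in $C^{2+\gamma}$ for some $\gamma>0$. By \eqref{flow} and (R), $\omega(t)$ is then Lipschitz in space and time. A second application of the Schauder estimates and (R) finishes the proof.
\end{proof}

\begin{lem}\label{C2}
{\rm (i)} Suppose a flow on $[0,T)$, $T\le\infty$, has the form $\omega(t)=\sigma(t)+\dd w$, where $\sigma(t)\ge c\,\omega_0$ with $c>0$, and $w,\p_tw$ are bounded. Then $\omega(t)$ is uniformly equivalent to $\omega_0$ on $[0,T)$.

{\rm (ii)} If $u$ is a bounded solution of \eqref{eps} with $\omega_u$ admissible, then the bounds of $\omega_u$ and $\|u\|_{4+\alpha}$ are controlled by $\omega$, $\|f\|_{2+\alpha}$ and $\sup|u|$.
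\end{lem}

\begin{proof}
(i) As $\Omega$ and the curvature of $g_0$ are bounded, the second order inequality of \cite{Y2,Ca} reads
$$(\p_t-\Delta_t)\log\tr_{\omega_0}\omega(t)\le C\tr_{\omega(t)}\omega_0.$$
Also $(\p_t-\Delta_t)w\ge c\tr_{\omega(t)}\omega_0-C$. By \eqref{heatF} the volume forms are comparable, so $\tr_{\omega_0}\omega(t)\le C(\tr_{\omega(t)}\omega_0)^{n-1}$. For large $A$, the function $Q=\log\tr_{\omega_0}\omega(t)-Aw$ therefore satisfies
$$(\p_t-\Delta_t)Q\le C-\tr_{\omega(t)}\omega_0\le C'-Q.$$
Hence $Q$ is bounded above, which proves (i).

(ii) Since $\Delta_\omega(f+\e u)\ge-C$, the same computation applies to $Q=\log\tr_\omega\omega_u-Au$ and the operator $-\Delta_{\omega_u}$. Then use (R) and Schauder estimates.
\end{proof}

\begin{prop}\label{exist}
Let $\omega$ be admissible.

{\rm (i)} There is a unique flow on $[0,\infty)$ starting at $\omega$.

{\rm (ii)} If $f\in C_c^\infty$ and $\e>0$, then \eqref{eps} has a solution $u\in C_0\cap C^{4+\alpha}$ with $\omega_u$ admissible.
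\end{prop}

\begin{proof}
(i) By \cite[Proposition 2.1]{CT2}, a flow starting at any admissible form exists for a short time. On a finite interval, Lemma \ref{C2}(i) applies with $\sigma=\omega$ and $w=\int_0^tF$. By Lemma \ref{reg} and interior estimates, the flow has an admissible limit at the end of the interval, so it can be continued. Uniqueness follows from \eqref{lin} and the maximum principle for the difference of two potentials.

(ii) Use the continuity method with $sf$, $0\le s\le1$, in place of $f$. The linearization $\Delta_{\omega_u}-\e:C^{2+\alpha}\to C^\alpha$ is invertible. By \eqref{lin}, $Lu-\e u=sf$. So $\e|u|\le\sup|f|$, and Lemma \ref{C2}(ii) gives closedness. For small $\delta>0$ we have $Le^{-\delta\rho}\le\frac\e2e^{-\delta\rho}$, and the maximum principle gives $|u|\le C_\e e^{-\delta\rho}$.
\end{proof}

\section{Existence for small data}

In this section $\omega$ is admissible, $\Delta=\Delta_\omega$, and constants depend only on $g_0$ and the bounds of $\omega$. Let $P_t=e^{t\Delta}$, with kernel $H_t(x,y)$, and let $G=\int_0^\infty P_t\,dt$. Since the curvature is bounded, $P_t$ preserves $C_0$.

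Recall from \cite{Gr} that $M$ is {\it non-parabolic} if it has a nonconstant positive superharmonic function. In that case $G$ is the minimal Green operator, and for each bounded domain $D$,
\begin{equation}\label{nonpar}
\|\zeta\|_{L^2(D)}\le C_D\|\nabla\zeta\|_{L^2(M)}
\end{equation}
for all compactly supported Lipschitz $\zeta$. If $M$ is parabolic, there are compactly supported Lipschitz functions $0\le\zeta_j\le1$ with $\zeta_j\to1$ locally uniformly and $\|\nabla\zeta_j\|_{L^2}\to0$. Parabolicity does not depend on the admissible metric, and non-parabolic manifolds have infinite volume.

\begin{defn}
$\cK(\omega)$ is the set of $k\in C^\alpha$ such that $\Delta h\le-|k|$ for some $C^2$ function $h\in C_0$.
\end{defn}

Suppose $\cK(\omega)\ne\{0\}$. The function $h$ associated with a nonzero $k$ is positive, so $M$ is non-parabolic and $G|k|\le h$. Thus
$$\cK(\omega)=\{k\in C^\alpha: G|k|\in C_0\}.$$
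By Fatou's lemma this is a Banach space with the norm
$$\|k\|_{\cK}=\|k\|_\alpha+\sup G|k|.$$
It is preserved by $k\mapsto|k|$ and by multiplication by functions in $C^\alpha$. It contains $C_c^\infty$, because for $k\in C_c^\infty$ an inequality $G|k|\le Ch$ on the support of $k$ extends to $M$ by the maximum principle on an exhaustion.

For $k\in\cK(\omega)$ put $\cT k=-\dd Gk$, so that $\tr_\omega\cT k=k$. Schauder estimates give $\|Gk\|_{2+\alpha}\le C\|k\|_\cK$. Since $Gk\in C_0$, interpolation shows that $|\cT k|$ and $k$ lie in $C_0$. The next lemma shows that the nonlinear terms of the Monge-Amp\`ere operator preserve $\cK(\omega)$.

\begin{lem}\label{kato}
If $k\in\cK(\omega)$, then $G(|\cT k|^2)\in C_0$ and $G(|\cT k|^2)\le C\|k\|_\cK^2$.
\end{lem}

\begin{proof}
Let $u=-Gk$, $h=G|k|$ and $m=\sup h$. As $|u|\le h\le m$, the function $2mh-u^2$ is nonnegative, and
$$-\Delta(2mh-u^2)=2m|k|+2uk+2|\nabla u|^2\ge2|\nabla u|^2.$$
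Hence $G(|\nabla u|^2)\le mh$, and
\begin{equation}\label{grad}
G(k^2+|\nabla u|^2)\le \|k\|_\cK\,h.
\end{equation}
For a real $(1,1)$-form $\beta$,
\begin{equation}\label{hodge}
\big((\tr_\omega\beta)^2-|\beta|^2\big)\omega^n=n(n-1)\beta^2\wedge\omega^{n-2},
\end{equation}
where the right side is zero if $n=1$. Take $\beta=\dd u$, multiply by the square of a cutoff function and integrate by parts. This gives, for every $y\in M$,
$$\int_{B(y,1)}|\cT k|^2\le C\int_{B(y,2)}(k^2+|\nabla u|^2).$$
Cover $M$ by balls $B(y_j,1)$ such that the balls $B(y_j,2)$ have bounded overlap. Since the Ricci curvature is bounded below, the Harnack inequality of Li and Yau \cite{LY} gives $H_1(x,y)\le CH_2(x,y')$ whenever $d(y,y')\le3$. Summing over $j$, we obtain
$$P_1(|\cT k|^2)\le CP_2(k^2+|\nabla u|^2).$$
Now $G=\int_0^1P_t\,dt+GP_1$, and $GP_2\le G$ on nonnegative functions. By \eqref{grad},
$$G(|\cT k|^2)\le\int_0^1P_t(|\cT k|^2)\,dt+C\|k\|_\cK\,h.$$
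Both terms lie in $C_0$ and are at most $C\|k\|^2_\cK$.
\end{proof}

\begin{defn}
$\cH$ is the closure of $\{\dd\eta:\eta\in C_c^\infty\}$ in the space of real $L^2$ forms. It is the same for all admissible metrics. We call $\omega+\cH$ the {\it reduced $L^2$ class} of $\omega$.
\end{defn}

\begin{lem}\label{L2}
Assume $\inj>0$.
\begin{enumerate}
\item[(i)] $\tr_\omega:\cH\to L^2$ is a bijective isometry. We denote its inverse also by $\cT$.
\item[(ii)] $\|\cT k\|_{j+\alpha}\le C(\|k\|_{j+\alpha}+\|k\|_{L^2})$ for $j=0,2$.
\item[(iii)] Let $L=a^{i\bar j}\p_i\p_{\bar j}$ be uniformly elliptic with coefficients in $C^\alpha$. If $u$ is smooth, $Lu\in L^2$, and either $u$ or $\nabla u$ is in $L^2$, then $\dd u\in\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map is an isometry by \eqref{hodge} and Stokes' theorem. A function orthogonal to its range is harmonic and in $L^2$, hence constant \cite{Y1}. It is zero because the volume is infinite.

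(ii) The form $\cT k$ is closed. On a coordinate ball it has a potential $\varphi$ with $\|\varphi\|_{L^2}\le C\|k\|_{L^2}$ and $\Delta\varphi=k$. Apply the interior Schauder estimate.

(iii) Apply the interior $W^{2,2}$ estimate on coordinate balls with bounded overlap, either to $u$ or to $u$ minus its local mean, and sum. In both cases $\nabla u$ and $\dd u$ are in $L^2$. The $L^2$ form $\gamma=\dd u-\cT\Delta u$ is closed and trace free. If $n=1$ it vanishes. Otherwise $*\gamma=-\gamma\wedge\omega^{n-2}/(n-2)!$, so $\gamma$ is coclosed. Testing with $\chi_R\theta$ and letting $R\to\infty$, we see that $\gamma\perp d\theta$ for every smooth $1$-form $\theta$ with $\theta,d\theta\in L^2$. Thus $\gamma$ is orthogonal to $\dd u$ and to $\cH$, so $\gamma=0$.
\end{proof}

\begin{prop}\label{small}
Let $Y=\cK(\omega)$, or let $\inj>0$ and $Y=L^2\cap C^\alpha$. There is $\delta>0$, depending only on $g_0$ and the bounds of $\omega$, with the following property. If $q\in Y\cap C^{2+\alpha}$ is smooth and $\|q\|_Y\le\delta$, then for some $k\in Y$ the form $\omega'=\omega+\cT k$ is admissible and $\omega'^n=(1+q)\omega^n$. In the first case we also have $\cK(\omega)\subset\cK(\omega')$.
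\end{prop}

\begin{proof}
For $2\le j\le n$ the multilinear map
$$(k_1,\dots,k_j)\mapsto \cT k_1\wedge\dots\wedge\cT k_j\wedge\omega^{n-j}/\omega^n$$
is bounded from $Y^j$ to $Y$. Indeed, if all $\|k_i\|_Y\le1$, its value is bounded in $C^\alpha$ and is pointwise at most $C(|\cT k_1|^2+|\cT k_2|^2)$ in absolute value, so Lemma \ref{kato} or Lemma \ref{L2} applies. Hence
$$\Phi(k)=(\omega+\cT k)^n/\omega^n-1$$
is a polynomial map $Y\to Y$ with controlled coefficients, $\Phi(0)=0$ and $D\Phi(0)=I$. For small $\delta$, the inverse function theorem gives $k$ with $\Phi(k)=q$, $|\cT k|\le\frac12$ and $D\Phi(k)$ invertible. By (R), $\omega'$ is admissible.

If $Y=\cK(\omega)$, then $D\Phi(k)l=-(1+q)\Delta_{\omega'}Gl$. Given $k'\in\cK(\omega)$, choose $l\in\cK(\omega)$ with $D\Phi(k)l=(1+q)|k'|$. Then $Gl\in C_0$ and $\Delta_{\omega'}Gl=-|k'|$, so $k'\in\cK(\omega')$.
\end{proof}

\section{A priori estimates}

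For compactly supported data, the $C^0$ estimate needs no Sobolev inequality. We combine an energy estimate with the local argument of B\l ocki \cite{Bl}.

\begin{lem}\label{C0}
Let $\omega$ be admissible and let $f$ be supported in a compact set $K$. Let $u\in C_0$ solve \eqref{eps}, with $\omega_u$ admissible. If $M$ is parabolic, assume also that $\e>0$ and $\int(e^f-1)\omega^n=0$. Then
$$\sup|u|+\|\nabla u\|_{L^2}\le C,$$
where $C$ depends only on $\omega$, $K$ and a bound for $|f|$.
\end{lem}

\begin{proof}
By \eqref{lin}, $Lu=f+\e u$. So $\e|u|\le\sup|f|$, and a positive maximum or negative minimum of $u$ is attained in $K$.

For $\delta>0$, the function $u_\delta=\operatorname{sgn}(u)(|u|-\delta)^+$ has compact support. We have
$$\omega_u^n-\omega^n=\dd u\wedge\sum_{j=0}^{n-1}\omega^j\wedge\omega_u^{n-1-j}.$$
Integrating by parts and using $u_\delta(e^{\e u}-1)\ge0$, we get
$$\frac1n\int|\nabla u_\delta|^2\omega^n\le\int u_\delta(\omega^n-\omega_u^n)\le\int u_\delta(1-e^f)\omega^n.$$
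Fix a smooth connected bounded domain $D\supset K$. Let $a=0$ if $M$ is non-parabolic, and let $a$ be the mean of $u$ on $D$ otherwise. Letting $\delta\to0$, we find in both cases
$$\frac1n\int|\nabla u|^2\omega^n\le\int_K(u-a)(1-e^f)\omega^n.$$
By \eqref{nonpar} for $u_\delta$, or by the Poincar\'e inequality on $D$, we have $\|u-a\|_{L^2(D)}\le C\|\nabla u\|_{L^2}$. Therefore
\begin{equation}\label{energy}
\|\nabla u\|_{L^2}+\|u-a\|_{L^2(D)}\le C.
\end{equation}
Since $\Delta_\omega u\ge-n$, the mean value inequality gives $\max_Ku\le a+C$.

\smallskip
{\bf Claim:} If $\inf u<0$, then $\inf u\ge a-C$.
\smallskip

Let $x_0\in K$ be a minimum point. Choose a coordinate ball $\{|z|\le1\}\subset D$ centered at $x_0$ on which
$$c\,\dd|z|^2\le\omega\le c^{-1}\dd|z|^2,$$
with $c>0$ independent of $x_0$. The function $\psi=u+c|z|^2$ satisfies $\psi\ge\psi(0)+c$ on $|z|=1$. Let $E$ be the set of points where $\psi$ has a supporting affine function from below of slope less than $c/2$. The image of $E$ under $D\psi$ contains the open ball of radius $c/2$, so $\int_E\det D^2\psi\ge C^{-1}$.

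On $E$ we have $D^2\psi\ge0$, and hence $0\le\dd\psi\le\omega_u$ and
$$\det D^2\psi\le C(\det\psi_{i\bar j})^2\le Ce^{2(f+\e u)}\le C.$$
So the measure of $E$ is bounded below. As $u\le\inf u+c/2$ on $E$, the claim follows from \eqref{energy}.

This proves the lemma when $M$ is non-parabolic. If $M$ is parabolic, take $\zeta_j$ as in \S3. Since $\nabla u\in L^2$ and $\omega_u$ is bounded, $\int\zeta_j(\omega_u^n-\omega^n)\to0$. By the assumption on $f$,
$$\int\zeta_je^f(e^{\e u}-1)\omega^n\to0.$$
Thus $u$ vanishes identically or takes both signs. In the latter case
$$a-C\le\inf u<0<\sup u\le a+C,$$
so $\sup|u|\le 2C$.
\end{proof}

We now turn to the heat equation along a flow. From here on, ``$z(t)\to0$'' means convergence as $t\to\infty$ uniformly on compact sets, and uniformly on $M$ if $\inj>0$.

\begin{lem}\label{decay}
Let $\omega(t)$ be a flow on $[0,\infty)$.
\begin{enumerate}
\item[(i)] If $F(0)\in L^2$, then $\|e^{F(t)}-1\|_{L^2(\mu)}\le\|e^{F(0)}-1\|_{L^2(\mu)}$.
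\end{enumerate}
Suppose also that $M$ has infinite volume and that $\omega(t)$ is uniformly equivalent to $\omega_0$ on $[0,\infty)$.
\begin{enumerate}
\item[(ii)] If $\inj>0$ and $F(0)\in L^2$, then $\|F(t)\|_{L^2}\to0$.
\item[(iii)] If $F(0)\in C_0$, then every bounded solution of $\p_tz=\Delta_tz$ with $z(0)\in C_0$ satisfies $z(t)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Gradients and inner products are taken with respect to $\omega(t)$. Put $\cD y=\Delta_ty-\langle\nabla F,\nabla y\rangle$. Since $\mu=e^{-F}\omega(t)^n$,
$$\int\zeta\,\cD y\,\mu=-\int\langle\nabla\zeta,\nabla y\rangle\mu\qquad(\zeta\in C_c^\infty).$$
So $\cD$ has divergence form with respect to a measure which is independent of $t$.

For bounded continuous $y_0$, let $S_ty_0$ be the bounded solution of $\p_ty=\cD y$ with $y(0)=y_0$. It is unique by Lemma \ref{reg} and the maximum principle, so it is the limit of Dirichlet solutions on an exhaustion. Consequently $S_t$ does not increase the norms of $L^1(\mu)$, $L^2(\mu)$ and $L^\infty$, and
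\begin{equation}\label{diss}
2\int_0^\infty\!\!\int|\nabla S_ty_0|^2\mu\,dt\le\int y_0^2\,\mu.
\end{equation}
By \eqref{heatF}, $\cD e^F=e^F\Delta_tF=\p_te^F$. Thus
\begin{equation}\label{eF}
e^{F(t)}-1=S_t(e^{F(0)}-1),
\end{equation}
which proves (i).

\smallskip
{\bf Claim:} Under the additional assumptions, $S_ty_0\to0$ for all $y_0\in C_0$.
\smallskip

We may assume $y_0\in C_c^\infty$. Let $y=S_ty_0$. Suppose $|y(x_j,t_j)|\ge2\delta>0$ with $t_j\to\infty$, where either $\{x_j\}$ is bounded or $\inj>0$. Fix $R$. Balls of a fixed small radius centered in $B(x_j,R)$ have volume bounded below independently of $j$. By Lemma \ref{reg} and Schauder estimates, $|\nabla y|$ is uniformly continuous in space and time. So \eqref{diss} forces $\sup_{B(x_j,R)}|\nabla y(t_j)|\to0$, and $|y(t_j)|\ge\delta$ on $B(x_j,R)$ for large $j$. But $\inf_j\mu(B(x_j,R))\to\infty$ as $R\to\infty$. This contradicts the $L^1$ bound and proves the claim.

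If $\inj>0$ and $y_0\in C_c^\infty$, then $\|S_ty_0\|_{L^2(\mu)}^2\le\|y_0\|_{L^1(\mu)}\sup|S_ty_0|\to0$. By approximation, $\|S_ty_0\|_{L^2}\to0$ for all bounded continuous $y_0\in L^2$. With \eqref{eF} this gives (ii).

For (iii) we compute
\begin{align*}
(\p_t-\cD)z^2&=2z\langle\nabla F,\nabla z\rangle-2|\nabla z|^2\le\tfrac12z^2|\nabla F|^2,\\
(\p_t-\cD)(e^F-1)^2&=-2e^{2F}|\nabla F|^2.
\end{align*}
As $z$ and $F$ are bounded, $Z=z^2+A(e^F-1)^2$ satisfies $(\p_t-\cD)Z\le0$ for large $A$. Hence $z(t)^2\le S_tZ(0)$. Since $Z(0)\in C_0$, the claim gives (iii).
\end{proof}

\section{Applications}

We first construct the limit metric.

\begin{prop}\label{elliptic}
Let $\omega$ be admissible and let $f\in C^{2+\alpha}$ be smooth.
\begin{enumerate}
\item[(i)] If $f\in\cK(\omega)$, there is $u\in C_0\cap C^{4+\alpha}$ such that $\omega_u$ is admissible, $\omega_u^n=e^f\omega^n$ and $\cK(\omega)\subset\cK(\omega_u)$.
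\item[(ii)] If $\inj>0$ and $f\in L^2$, there is an admissible form in $\omega+\cH$ with volume form $e^f\omega^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume $f\not\equiv0$, so that $M$ is non-parabolic. Let $q=(1-\chi_R)(e^f-1)$. As $R\to\infty$, $q$ tends to zero uniformly with bounded gradient, so $\|q\|_\alpha\to0$. The functions $G|q|\in C_0$ decrease to zero, and do so uniformly by Dini's theorem. For large $R$, Proposition \ref{small} gives an admissible form $\omega'=\omega+\dd u'$ with
$$u'\in C_0,\qquad\omega'^n=(1+q)\omega^n,\qquad\cK(\omega)\subset\cK(\omega').$$
The remaining error $f'=f-\log(1+q)$ is supported in a compact set $K$.

We remove it in $N$ equal steps, starting from $u_0=0$. Suppose that for some $0\le j<N$ we have an admissible $\sigma_j=\omega'+\dd u_j$ with
$$u_j\in C_0,\qquad\sigma_j^n=e^{jf'/N}\omega'^n,\qquad\cK(\omega)\subset\cK(\sigma_j).$$
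By Lemmas \ref{C0} and \ref{C2}(ii) with $\e=0$, the bounds of $\sigma_j$ are controlled independently of $j$ and $N$.

As $f'\in\cK(\sigma_j)$, the Green potential $h_j$ of $|f'|$ with respect to $\sigma_j$ lies in $C_0$, and it attains its maximum in $K$. Testing its equation with $(h_j-\delta)^+$, letting $\delta\to0$ and using \eqref{nonpar}, we get
$$\|\nabla h_j\|_{L^2}^2\le C\int_Kh_j\le C\|\nabla h_j\|_{L^2}.$$
So $h_j$ is bounded in $L^2$ on a neighborhood of $K$, and interior estimates give $\sup h_j\le C$. Therefore
$$\|e^{f'/N}-1\|_{\cK(\sigma_j)}\le C/N,$$
with $C$ independent of $j$ and $N$. If $N$ was chosen large enough, Proposition \ref{small} produces $\sigma_{j+1}$. Finally take $u=u'+u_N$, which is in $C^{4+\alpha}$ by Schauder estimates.

(ii) Let
$$q=(1-\chi_R)(e^f-1)+\frac{\int\chi_R(e^f-1)\omega^n}{\int\chi_S\,\omega^n}\,\chi_S .$$
Since $f\in L^2$ is Lipschitz and $\inj>0$, we have $f\in C_0$. So the first term is small in $L^2\cap C^\alpha$ for large $R$. For fixed $R$, the second term tends to zero in this space as $S\to\infty$, because the volume is infinite. Proposition \ref{small} gives an admissible $\omega'\in\omega+\cH$ with $\omega'^n=(1+q)\omega^n$. The function $f'=f-\log(1+q)$ has compact support, and
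$$\int(e^{f'}-1)\omega'^n=\int(e^f-1-q)\omega^n=0.$$
Let $u_\e$ be the solution of \eqref{eps} for $(\omega',f')$ given by Proposition \ref{exist}(ii). By Lemmas \ref{C0} and \ref{C2}(ii), along a sequence $\e\to0$ it converges locally in $C^4$ to a function $u$ such that $\nabla u\in L^2$ and $\omega'+\dd u$ is admissible with volume form $e^f\omega^n$. By \eqref{lin}, $Lu=f'$. So $\dd u\in\cH$ by Lemma \ref{L2}(iii).
\end{proof}

Next we show that a solution of \eqref{EMA} attracts perturbations of any size.

\begin{thm}\label{stability}
Suppose $M$ has infinite volume, and let $\omega_*$ be admissible with $\omega_*^n=\mu$. Let
$$\omega(0)=\omega_*+\beta+\dd\phi$$
be admissible, where $\phi\in C_0\cap C^{4+\alpha}$ is smooth, and either $\beta=0$, or $\inj>0$ and $\beta\in\cH$. Then the flow starting at $\omega(0)$ is uniformly equivalent to $\omega_0$ on $[0,\infty)$ and converges to $\omega_*$ smoothly on compact sets. If $\inj>0$, it also converges in $C^2$ uniformly on $M$.
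\end{thm}

\begin{proof}
Norms, traces, $\Delta$ and $\cT$ refer to $\omega_*$. If $\beta=0$, put $\tilde\omega(t)=\omega_*$ and $\tilde F=0$, and go to Step 3.

\smallskip
{\bf Step 1:} {\it We may assume that $\beta$ is small.}
Let $k=\tr\beta$, a smooth function in $L^2\cap C^{2+\alpha}$. For $0<\lambda\le1$ let $\eta=(\Delta-\lambda)^{-1}k$. Then $|\lambda\eta|\le\sup|k|$, and $\eta\in L^2\cap C^{4+\alpha}\subset C_0$. From $\Delta(\lambda\eta)=\lambda(k+\lambda\eta)$ we get $\|\lambda\eta\|_{2+\alpha}\le C$, independently of $\lambda$. As $\Delta$ has no $L^2$ kernel, the spectral theorem gives $\|\lambda\eta\|_{L^2}\to0$ as $\lambda\to0$. By Lemma \ref{L2},
$$\beta-\dd\eta=\cT(-\lambda\eta).$$
Replace $(\beta,\phi)$ by $(\beta-\dd\eta,\phi+\eta)$. Then $\|\beta\|_{2+\alpha}\le C$ with $C$ fixed, while $\|\beta\|_{L^2}$ is as small as we wish. Since $\inj>0$, $\sup|\beta|$ is also as small as we wish.

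\smallskip
{\bf Step 2:} {\it The flow $\tilde\omega(t)=\omega_*+\beta(t)$ starting at $\omega_*+\beta$ converges.}
Let $\tilde F=\log(\tilde\omega^n/\mu)$. By Lemma \ref{decay}(i), $\tilde F(t)$ and $\tilde v=\int_0^t\tilde F$ lie in $L^2$. By \eqref{lin}, $L\tilde v=\tilde F(t)-\tilde F(0)$. So Lemma \ref{L2}(iii) shows that
$$\beta(t)=\beta+\dd\tilde v\in\cH.$$
Consider an interval $[0,T]$ on which $|\beta(t)|\le\frac12$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le\frac12$, we have $|\tr\beta(t)-\tilde F|\le\frac12|\beta(t)|$. Lemmas \ref{L2}(i) and \ref{decay}(i) now give
\begin{equation}\label{betaL2}
\|\beta(t)\|_{L^2}\le2\|\tilde F(t)\|_{L^2}\le C\|\tilde F(0)\|_{L^2}\le C\|\beta\|_{L^2}.
\end{equation}
By Lemma \ref{reg}, $\|\beta(t)\|_{2+\alpha}\le C$. These constants do not depend on $T$ or $\lambda$. For small $\lambda$, interpolation therefore gives $|\beta(t)|\le\frac14$ on $[0,T]$. Since $\sup|\beta(t)|$ is continuous in $t$, this bound holds for all time. By Lemma \ref{decay}(ii) and \eqref{betaL2}, $\|\beta(t)\|_{L^2}\to0$. Hence $\beta(t)\to0$ in $C^2$, uniformly on $M$.

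\smallskip
{\bf Step 3:} {\it Comparison of the two flows.}
Let $w=\phi+\int_0^t(F-\tilde F)$. Then $\omega(t)=\tilde\omega(t)+\dd w$, and by \eqref{lin},
$$\Delta_{\omega(t)}w\le\p_tw\le\Delta_{\tilde\omega(t)}w.$$
Let $z$ and $\tilde z$ be the bounded solutions of the heat equations of $\omega(t)$ and $\tilde\omega(t)$ with initial value $\phi$. The maximum principle gives
$$z\le w\le\tilde z.$$
In particular $|w|\le\sup|\phi|$. Also $\p_tw$ is bounded, by \eqref{heatF}. Lemma \ref{C2}(i) with $\sigma=\tilde\omega$ shows that $\omega(t)$ is uniformly equivalent to $\omega_0$ on $[0,\infty)$.

By interpolation $|\beta|$ and $|\dd\phi|$ lie in $C_0$, and hence so do $F(0)$ and $\tilde F(0)$. Lemma \ref{decay}(iii) gives $z,\tilde z\to0$, so
\begin{equation}\label{wto0}
w(t)\to0.
\end{equation}
By Lemma \ref{reg} and Schauder estimates, $\|w(t)\|_{4+\alpha}\le C$, and all higher derivatives of $w$ and $\tilde\omega$ are bounded on compact sets uniformly in $t$. The theorem follows by interpolation.
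\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $(M^n,g_0)$, $n\ge1$, be a complete non-compact K\"ahler manifold with bounded geometry of order $2+\alpha$. Suppose $\Ric(\omega_0)-\Omega=\dd f$ with $f=f_1+f_2$, where $f_1,f_2\in C^{2+\alpha}$ are smooth and
\begin{enumerate}
\item[(i)] $\Delta_{\omega_0}h\le-|f_1|$ for some $C^2$ function $h$ tending to zero at infinity;
\item[(ii)] either $f_2=0$, or $f_2\in L^2$ and $\inj>0$.
\end{enumerate}
Then the flow \eqref{MKRF} starting at $\omega_0$ exists for all time and is uniformly equivalent to $\omega_0$ on $[0,\infty)$. It converges smoothly on compact sets to a complete K\"ahler form $\omega_\infty$, equivalent to $\omega_0$ and with bounded geometry of order $2+\alpha$, such that
$$\omega_\infty^n=e^f\omega_0^n,\qquad\Ric(\omega_\infty)=\Omega.$$
If $\inj>0$, the convergence also holds in $C^2$ uniformly on $M$. If $f_2=0$, the solution $v$ of \eqref{PMA} converges on compact sets to a function $u\in C_0$ with $\omega_\infty=\omega_0+\dd u$.
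\end{thm}

\begin{proof}
If $f_1=f_2=0$ the flow is stationary. Otherwise $M$ is non-parabolic or $\inj>0$, so the volume is infinite.

By Proposition \ref{elliptic}(i), there is $u\in C_0\cap C^{4+\alpha}$ such that $\omega_1=\omega_0+\dd u$ is admissible and $\omega_1^n=e^{f_1}\omega_0^n$. If $f_2=0$, put $\omega_\infty=\omega_1$ and $\beta=0$. Otherwise Proposition \ref{elliptic}(ii) gives an admissible $\omega_\infty=\omega_1+\beta$ with $\beta\in\cH$ and $\omega_\infty^n=e^{f_2}\omega_1^n$. In both cases $\omega_\infty^n=\mu$ and
$$\omega_0=\omega_\infty-\beta-\dd u,$$
so Theorem \ref{stability} applies. When $f_2=0$, the function $w$ in \eqref{wto0} is $v-u$.
\end{proof}

\begin{cor}\label{sobolev}
Let $n\ge2$, and suppose that the Sobolev inequality {\rm (b)} holds. If $f\in L^p$ for some $1\le p<n$, or for $p=2$, then the flow converges as in Theorem \ref{main}, uniformly on $M$. In particular this holds under conditions {\rm (a)--(c)}.
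\end{cor}

\begin{proof}
Inequality (b) implies $\operatorname{Vol}B(x,1)\ge c>0$ and $H_t\le Ct^{-n}$, see \cite{SC}. The volume bound and the curvature bound give $\inj>0$ \cite{CGT}, which settles the case $p=2$.

Let $p<n$. As $f\in L^p$ is Lipschitz, $f\in C_0$, and so $P_t|f|\in C_0$. Moreover $\sup P_t|f|\le C\min(1,t^{-n/p})$, which is integrable in $t$. Thus $G|f|\in C_0$, and we take $f_1=f$. Finally, (a) and (c) imply $f\in L^p$ for all $p>2n/(2+\e)$.
\end{proof}

The two hypotheses of Theorem \ref{main} are also necessary, in the following sense.

\begin{cor}\label{calabi}
Let $f\in C^{2+\alpha}$ be smooth.
\begin{enumerate}
\item[(i)] Assume $\inj>0$. Then \eqref{EMA} has an admissible solution in $\omega_0+\cH$ if and only if $f\in L^2$. This solution is unique.
\item[(ii)] Equation \eqref{EMA} has at most one admissible solution $\omega_0+\dd u$ with $u\in C_0$. It has one if $\Delta_{\omega_0}h=-|f|$ has a solution $h\in C_0$. If $f$ does not change sign, the converse holds.
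\end{enumerate}
\end{cor}

\begin{proof}
Existence is Proposition \ref{elliptic}.

(i) An admissible solution $\omega_0+\beta$ satisfies $|f|\le C|\beta|$, so $f\in L^2$. Given two solutions, the flow starting at one is stationary, and it converges to the other by Theorem \ref{stability}.

(ii) Uniqueness follows from \eqref{lin} and the maximum principle. Let $\omega_1=\omega_0+\dd u$ be a solution. If $f\ge0$, then $\Delta_{\omega_0}(-u)\le-|f|$ by \eqref{lin}, so $f\in\cK(\omega_0)$. If $f\le0$, then $\Delta_{\omega_1}u\le-|f|$, so $f\in\cK(\omega_1)$. Apply Proposition \ref{elliptic}(i) to $(\omega_1,-f)$. By uniqueness the resulting form is $\omega_0$, and again $f\in\cK(\omega_0)$. In both cases take $h=G|f|$.
\end{proof}

\begin{rem}\label{parabolic}
Suppose $M$ is parabolic of infinite volume, possibly collapsed, and $f\in C_0$. Suppose also that \eqref{EMA} is known to have an admissible solution $\omega_*=\omega_0+\dd u$ with $u$ bounded, as in \cite{TY1,He}. Then the flow converges to $\omega_*$ on compact sets.

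Indeed, $w=v-u$ is bounded by the maximum principle, so Lemmas \ref{C2}(i) and \ref{reg} apply. Lemma \ref{decay}(iii) with $z=F$ gives $F\to0$. By \eqref{lin}, every subsequential limit of $w(t)$ is a bounded $\omega_*$-subharmonic function, and hence is constant.
\end{rem}

\section{Appendix: an example}

Let $\Sigma$ be the catenoid, that is, $\C^*$ with the K\"ahler form
$$\sqrt{-1}(1+|z|^{-2})^2dz\wedge d\bar z.$$
For $n\ge2$ let $M=\Sigma\times\Sigma\times N$ with the product metric $g_0$, where $N$ is either $\C^{n-2}$ or a flat complex torus of dimension $n-2$. Then $M$ has bounded geometry of every order and $\inj>0$. If $N=\C^{n-2}$, then (c) holds. So does (b), by the Sobolev inequality of Michael and Simon \cite{MS}, since $M$ is a minimal submanifold of Euclidean space.

Put $m=n$ in the first case and $m=2$ in the second. All functions below depend only on $Z=(z_1,\dots,z_m)$ and $t$. Let $x=\log|z_1|$, $y=\log|z_2|$ and
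$$r^2=e^{2|x|}+e^{2|y|}+\sum_{3\le j\le m}|z_j|^2,$$
so that $r$ is comparable to $1+d$. Choose a smooth odd nondecreasing function $\vartheta$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Set
$$f=-\vartheta(x)\vartheta(y)\,r^{-2}e^{\sqrt{\log r}}.$$
This function is smooth, all its derivatives are bounded, and $|f|\le C_\e r^{-2+\e}$ for every $\e>0$. It lies in $L^p$ for all $p>m$.

\begin{thm}\label{example}
For these data, the flow starting at $\omega_0$ is not uniformly equivalent to $\omega_0$ on $[0,\infty)$. Nor does it converge smoothly on compact sets to a metric equivalent to $\omega_0$.
\end{thm}

\begin{proof}
Let $\tau_i$ be the holomorphic isometry $z_i\mapsto1/z_i$, $i=1,2$. By uniqueness, the solution $v$ of \eqref{PMA} is invariant under $\tau_1\tau_2$, under rotations of $z_1$ and $z_2$, and under translations of the torus. So $w=v-v\circ\tau_1=v-v\circ\tau_2$ vanishes on the boundary of
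$$U=\{|z_1|>1,\ |z_2|>1\}\subset\C^m.$$
On $U$ the metric $g_0$ is equivalent to the Euclidean one. By \eqref{lin},
\begin{equation}\label{weq}
\p_tw=Lw+2|f|\quad\text{on }U,\qquad L=a^{i\bar j}(Z,t)\p_i\p_{\bar j}.
\end{equation}
The maximum principle gives $w\ge0$ on $U$. We also have
\begin{equation}\label{wxy}
w=\int_0^x\!\!\int_0^yw_{xy},\qquad w_{xy}=4z_1\bar z_2\,w_{1\bar2}.
\end{equation}

Suppose the first assertion fails. Then for some constants $\Lambda,C$ and all $t$,
\begin{equation}\label{wbound}
\Lambda^{-1}I\le(a^{i\bar j})\le\Lambda I,\qquad0\le w\le C|z_1z_2|\quad\text{on }U.
\end{equation}
Suppose the second assertion fails. By \eqref{wxy}, $w(t)$ converges smoothly on compact sets. By \eqref{weq}, $\p_tw$ converges too, necessarily to zero. The limits of $w$ and $L$ then give a time independent solution of \eqref{weq} satisfying \eqref{wbound}. So it suffices to show that \eqref{weq} and \eqref{wbound} are incompatible.

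We use the following comparison on a bounded open set $D\subset U$. If $b(Z)$ satisfies $Lb+2|f|\ge0$ on $D$ for all $t$, then
\begin{equation}\label{comp}
\liminf_{t\to\infty}\min_{\p D}(w-b)\ge0\quad\Longrightarrow\quad\liminf_{t\to\infty}\min_{\overline D}(w-b)\ge0.
\end{equation}
This holds because $e^{-ct}(A-|Z|^2)$ is a positive supersolution of $\p_t-L$ on $\overline D$ when $A$ is large and $c$ is small.

Let $Z_s=(s,s,0,\dots,0)$ and $E_s=\{|Z-Z_s|\le s/2\}$, and for large $s$ put
$$W(s)=\liminf_{t\to\infty}\min_{E_s}w.$$
By \eqref{wbound}, $0\le W(s)<\infty$.

\smallskip
{\bf Claim 1:} $W(s)\ge c\,e^{\sqrt{\log s}}$ for some $c>0$ and all large $s$.
\smallskip

On $D=\{|Z-Z_s|<3s/4\}$ we have $|f|\ge cs^{-2}e^{\sqrt{\log s}}$. Apply \eqref{comp} with
$$b=c's^{-2}e^{\sqrt{\log s}}\big(\tfrac9{16}s^2-|Z-Z_s|^2\big),$$
where $c'>0$ is small and independent of $s$.

\smallskip
{\bf Claim 2:} There are $\kappa,\theta>0$ with $W(s)\ge\kappa W(s^{1+\theta})$ for all large $s$.
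\smallskip

For large $R$, let $D=U\cap\{R/2<|Z-Z_R|<4R\}$. Put $q=2m\Lambda^2$ and
$$b_1=2^{-q}\Big(\frac{R^q}{|Z-Z_R|^{q}}-4^{-q}\Big),\qquad b_2=2-\frac{\log|z_1|+\log|z_2|}{\log5R}.$$
We have
$$L|Z-Z_R|^{-q}\ge\tfrac q2|Z-Z_R|^{-q-2}\big((\tfrac q2+1)\Lambda^{-1}-m\Lambda\big)\ge0,$$
so $Lb_1\ge0$. Also $Lb_2=0$, because $b_2$ is pluriharmonic. On $\overline D$ we have $b_1\le1$ and $b_2\ge0$. Moreover $b_1=0$ on the outer sphere, and $b_2\ge1$ on $\overline D\cap\p U$. Hence \eqref{comp} applies to $b=W(R)(b_1-b_2)$.

Define $\kappa$ by $2\kappa=2^{-q}(3^{-q}-4^{-q})$, and take $\theta=\kappa/2$ and $R=s^{1+\theta}$. For large $s$, the set $E_s$ lies in $D\cap\{|Z-Z_R|\le3R\}$, where $b_1\ge2\kappa$. On $E_s$,
$$b_2\le2-\frac{2\log(s/2)}{\log5R},$$
and the right side tends to $2\theta/(1+\theta)<\kappa$ as $s\to\infty$. So $b_1-b_2\ge\kappa$ on $E_s$ for large $s$, which proves the claim.

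\smallskip
For a fixed large $s$, the two claims give
$$W(s)\ge c\,\kappa^j\exp\big((1+\theta)^{j/2}\sqrt{\log s}\big)\qquad\text{for all }j\ge1.$$
The right side tends to infinity with $j$. This contradicts $W(s)<\infty$.
\end{proof}

\begin{rem}
The torus case shows that $L^2$ in Theorem \ref{main} cannot be replaced by $L^p$ for any $p>2$, in any dimension $n\ge2$. The case $N=\C^{n-2}$ shows that Corollary \ref{sobolev} fails for every $p>n$, and that the exponent in (a) cannot be taken below $2$. Our results do not decide the endpoint $p=n\ge3$ or the case of exactly quadratic decay.
\end{rem}

\end{document}
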